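\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OL}{O_{L,\Sigma}^{\times}}
\newcommand{\Gb}{\overline{G}_v}
\newcommand{\Sha}{\mathbb{III}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\fib}{fib}

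\title{Isogenies and Special Values of Artin L-functions at Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tran's theorem that the leading coefficient at zero of the Artin L-function of a Galois lattice is, up to sign, a Weil-\'etale Euler characteristic. Nakayama--Tate duality for finite groups shows that the change in the Euler characteristic under an isogeny depends only on the cokernel of the isogeny. For purely algebraic reasons, such a change must be trivial. Neither Artin--Verdier duality nor Tate's global Euler characteristic formula is used. We also recover Tran's class number formula for algebraic tori.
\end{abstract}

\section{Introduction}

Fix a number field $K$ with absolute Galois group $G_K$, and a finite set $S$ of places which includes the set $S_\infty$ of archimedean ones. Put $U=\Spec(O_{K,S})$, with generic point $j:\Spec(K)\to U$. Let $M$ be a discrete $G_K$-module which is free of finite rank over $\Z$. We write $L_S(M,s)$ for the Artin L-function of $M\otimes\mathbb{C}$ without its Euler factors at $S$, and $L_S^*(M,0)$ for its leading coefficient at $s=0$. In \cite{Tra16a}, Tran defined a Weil-\'etale Euler characteristic $\chi_U(j_*M)$, recalled in Section \ref{sec_construction}, and proved the following result. Our aim is to give a simpler proof.

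\begin{thm}[{\cite[Theorem 1.1]{Tra16a}}]\label{main}
For all $K$, $S$ and $M$ as above,
\[ \ord_{s=0}L_S(M,s)=\rank_{\Z}\Hom_U(j_*M,\Gm)
\qquad\text{and}\qquad L_S^*(M,0)=\pm\chi_U(j_*M). \]
\end{thm}

For permutation modules this is the analytic class number formula. By Artin induction, the difficulty is therefore to show that $\chi_U(j_*M)=\chi_U(j_*M')$ when $M'\subset M$ has finite index. Tran, building on work of Lichtenbaum \cite{Lic75} and of Bienenfeld and Lichtenbaum, does so by developing $\chi_U$ on a class of sheaves that contains $j_*M/j_*M'$. He proves a multiplicativity property using Artin--Verdier duality and a calculus of determinants of exact sequences, and he evaluates $\chi_U$ on constructible sheaves by the global Euler characteristic formula \cite[II.2.13]{Mil06}. Geisser and Suzuki \cite{GS20} treated function fields. A.~Morin \cite{Mor21} obtained a formula, with its sign, for all $\Z$-constructible sheaves, using a functorial Weil-\'etale complex constructed from Artin--Verdier duality. We do not reprove these extensions.

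Our proof takes place in the cohomology of a finite Galois group $G=G(L/K)$ that splits $M$, and has two steps.
\begin{enumerate}
\item We show that $\chi_U(j_*M)/\chi_U(j_*M')$ depends only on the $G$-module $M/M'$. This ratio is a product of terms attached to the id\`ele classes, to finitely many local fields and to finitely many residue fields. One short computation (Lemma \ref{key}) handles all three kinds of term.
\item Any positive function on $G$-lattices with this property is invariant under isogeny (Lemma \ref{rigid}). So the global and local terms never have to be evaluated.
\end{enumerate}
The only duality theorem needed is that of Nakayama and Tate for finite groups. We use no Euler characteristic formula, local or global, no multiplicativity of $\chi_U$ in exact sequences, and no determinants of exact sequences. From \cite{Tra16a} we take only definitions.

The tools are classical. Artin induction, indices of isogenies and Nakayama--Tate duality are the ingredients of Ono's work on Tamagawa numbers \cite{Ono61,Ono63}, which is the closest in method to this paper. A similar use of indices appears in Tate's treatment of Stark's conjecture for rational characters \cite[Chapter II]{Tat84}. Step 2 is a form of Swan's theorem \cite{Swa63} that finite modules have torsion classes in the Grothendieck group of $\Z[G]$. We include its proof, in which the reduction to cyclic groups is the one Tate used for his Euler characteristic formulas \cite[I.2, I.5]{Mil06}. Disposing of finite modules by d\'evissage is not new either; compare \cite{Ono63} and \cite{Mor21}. The contribution of this paper is the direct proof of Step 1 for $\chi_U$, with arbitrary $S$ and arbitrary ramification.

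The same exact sequences give Tran's formula for tori, which he deduced from Theorem \ref{main} and the separate paper \cite{Tra16b}. Here $[A]$ is the order of a finite group $A$, and the other notation is recalled in Section \ref{sec_tori}.

\begin{thm}[{\cite[Theorem 1.2]{Tra16a}}]\label{main_tori}
If $T$ is a torus over $K$ with character group $\hat T$, then $\ord_{s=0}L_S(\hat T,s)=\rank_\Z T(O_{K,S})$ and
\[ L_S^*(\hat T,0)=\pm\frac{h_{T,S}R_{T,S}}{w_T}\,\frac{[\Sha^1(T)]}{[H^1(K,\hat T)]}
\prod_{v\in S}[H^1(K_v,\hat T)]\prod_{v\notin S}[H^0(\hat\Z,H^1(I_v,\hat T))]. \]
\end{thm}

Section 2 expresses the groups attached to $j_*M$ through the cohomology of $G$. Section 3 unwinds the definition of $\chi_U(j_*M)$ and carries out Step 1. The two theorems are proved in Section 4. The appendix contains Step 2 and is independent of the other sections.

\section{The Sheaf $j_*M$ and Galois Cohomology}

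\subsection{Class Modules}

Fix a finite Galois extension $L/K$ with group $G$. A \emph{lattice} is a $G$-module which is free of finite rank over $\Z$. For each place $v$ of $K$, choose a place $w$ of $L$ above it, with decomposition group $G_v$. If $v$ is finite, let $I_v\subset G_v$ be the inertia group, put $\Gb=G_v/I_v$, and let $\ord_v:(L_w^\times)^{I_v}\to\Z$ be the normalized valuation. A profinite group has no nonzero continuous homomorphism to $\Z$. Hence $H^0$ and $H^1$ of a lattice are the same for $G$, $G_v$, $I_v$, $\Gb$ as for the corresponding absolute Galois groups. We write $A^D=\Hom(A,\Q/\Z)$, $A^*=\Hom(A,\Z)$ and $A_\R=A\otimes\R$.

A module $A$ over a finite group $\Gamma$ is a \emph{class module} if, for every subgroup $H$, the group $H^1(H,A)$ vanishes and $H^2(H,A)$ is cyclic of order $[H]$. We fix an embedding $\mathrm{inv}:H^2(\Gamma,A)\to\Q/\Z$.

\begin{thm}[Nakayama--Tate {\cite[(3.1.5)]{NSW}}]\label{NT}
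Let $A$ be a class module for $\Gamma$ and let $M$ be a $\Gamma$-lattice. For every $i$, the cup product
\[ \hat H^i(\Gamma,\Hom(M,A))\times\hat H^{2-i}(\Gamma,M)\to H^2(\Gamma,A)\subset\Q/\Z \]
is a perfect pairing of finite groups. In particular, $\Ext^1_\Gamma(M,A)=H^1(\Gamma,M)^D$, functorially in $M$.
\end{thm}

Only the case $i=1$ is needed for Theorem \ref{main}. Choose a finite set of places $\Sigma\supset S$ which contains those ramified in $L$, and such that $\Pic(O_{K',\Sigma})=0$ for every field $K\subset K'\subset L$. Define $C$ by
\begin{equation}\label{def_C}
0\to\OL\to\bigoplus_{v\in\Sigma}\Ind_{G_v}^G L_w^\times\to C\to0.
\end{equation}
Thus $C$ is the quotient of the id\`ele class group of $L$ by the product of the local unit groups outside $\Sigma$, and that product is cohomologically trivial. We use the three class modules
\begin{equation}\label{three}
(\Gamma,A)=(G,C),\qquad (G_v,L_w^\times),\qquad(\Gb,\Z).
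\end{equation}
That the first two are class modules is the basic theorem of class field theory; see \cite[Chapters VII, VIII]{NSW} and \cite{Tat66}. By construction, the standard invariant maps have the following two properties.
\begin{itemize}
\item[(a)] The map $H^2(G_v,L_w^\times)=H^2(G,\Ind_{G_v}^GL_w^\times)\to H^2(G,C)$ preserves invariants.
\item[(b)] If $y\in H^2(\Gb,(L_w^\times)^{I_v})$, then the inflation of $y$ to $H^2(G_v,L_w^\times)$ has the same invariant as $\ord_v(y)\in H^2(\Gb,\Z)$.
\end{itemize}

\subsection{Two Exact Sequences}

For a lattice $M$ and $n=0,1$, put
\[ E^n(M)=\Ext^n_U(j_*M,\Gm),\qquad
B(M)=\ker\Big(H^1_{et}(U,j_*M)\to\bigoplus_{v\in S}H^1(K_v,M)\Big), \]
and let
\[ Q_v(M)=\begin{cases}H^1(G_v,M)&\text{if }v\in S,\\
H^1(G_v,M)/H^1(\Gb,M^{I_v})&\text{if }v\notin S.\end{cases} \]
Note that $Q_v(M)=0$ for $v\notin\Sigma$. By the Leray spectral sequence for $j$, the group $H^1_{et}(U,j_*M)$ consists of the classes in $H^1(G,M)$ that vanish on $I_v$ for all $v\notin S$. It is therefore finite, and
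\begin{equation}\label{eq_B}
B(M)=\ker\Big(H^1(G,M)\to\bigoplus_{v\in\Sigma}Q_v(M)\Big).
\end{equation}

\begin{defn}
The finite group $\Sel(M)$ consists of the elements of $\Ext^1_G(M,\OL)$ whose image in $\Ext^1_{G_v}(M,L_w^\times)=H^1(G_v,M)^D$ lies in the subgroup $Q_v(M)^D$ for every $v\in\Sigma$.
\end{defn}

\begin{prop}\label{sequences}
There are exact sequences, functorial in $M$,
\begin{equation}\label{seq1}
0\to E^0(M)\to\Hom_G(M,\OL)\xrightarrow{\partial}\bigoplus_{v\in\Sigma-S}\Hom_{\Gb}(M^{I_v},\Z)\to E^1(M)\to\Sel(M)\to0,
\end{equation}
where $\partial_v\phi=\ord_v\circ\,\phi|_{M^{I_v}}$, and
\begin{multline}\label{seq2}
0\to\Hom_G(M,\OL)\to\bigoplus_{v\in\Sigma}\Hom_{G_v}(M,L_w^\times)\to\Hom_G(M,C)\\
\to\Sel(M)\to\bigoplus_{v\in\Sigma}Q_v(M)^D\to H^1(G,M)^D\to B(M)^D\to0.
\end{multline}
\end{prop}

\begin{proof}
Apply $\Ext_G^\bullet(M,-)$ to \eqref{def_C}. By Shapiro's lemma and Theorem \ref{NT}, the terms of degree one are
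\[ \Ext^1_G(M,\OL)\to\bigoplus_{v\in\Sigma}H^1(G_v,M)^D\to H^1(G,M)^D. \]
By (a), the second arrow is the transpose of restriction. Replace the middle group by its subgroup $\bigoplus Q_v(M)^D$, and the first group by the preimage $\Sel(M)$ of this subgroup. The long sequence stays exact, and by \eqref{eq_B} the last arrow now has cokernel $B(M)^D$. This gives \eqref{seq2}.

For \eqref{seq1}, let $u:U'=\Spec(O_{K,\Sigma})\to U$ and $i_v:v\to U$ be the inclusions. Apply $\Ext^\bullet_U(j_*M,-)$ to the divisor sequence
\[ 0\to\Gm\to u_*\Gm\to\bigoplus_{v\in\Sigma-S}i_{v*}\Z\to0. \]
For $n\le1$ we have
\begin{align*}
\Ext^n_U(j_*M,u_*\Gm)&=\Ext^n_{U'}(u^*j_*M,\Gm)=\Ext^n_G(M,\OL),\\
\Ext^n_U(j_*M,i_{v*}\Z)&=\Ext^n_{\Gb}(M^{I_v},\Z).
\end{align*}
The first equality holds because $R^1u_*\Gm=0$, by Hilbert's Theorem 90. The second comes from the Hochschild--Serre spectral sequence of the \'etale cover $\Spec(O_{L,\Sigma})\to U'$, which makes $u^*j_*M$ constant and has trivial Picard group. The third is adjunction. It remains to show that $\Sel(M)$ is the common kernel of the maps $\partial_v:\Ext^1_G(M,\OL)\to\Ext^1_{\Gb}(M^{I_v},\Z)$, for $v\in\Sigma-S$.

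The stalk of $u_*$ at $v$ is given by inertia invariants, so $\partial_v$ has the following description. Given $\xi$, let $0\to L_w^\times\to X\to M\to0$ represent its local image $\xi_v$. By Hilbert's Theorem 90, the sequence
\[ 0\to(L_w^\times)^{I_v}\to X^{I_v}\to M^{I_v}\to0 \]
is exact, and $\partial_v\xi$ is its push-out along $\ord_v$. (Enlarging $L_w$ to an algebraic closure does not change this push-out.) Let $x\in H^1(\Gb,M^{I_v})$, and let $y$ be its coboundary for this sequence. Up to sign, $\xi_v\cup\inf(x)=\inf(y)$ and $\partial_v\xi\cup x=\ord_v(y)$. By (b), one of these vanishes if and only if the other does. Theorem \ref{NT} for $(\Gb,\Z)$ now shows that $\partial_v\xi=0$ exactly when $\xi_v$ annihilates $H^1(\Gb,M^{I_v})$, that is, when $\xi_v\in Q_v(M)^D$.
\end{proof}

\subsection{The Regulator}

Let $Y(M)=\big(\bigoplus_{v\in S}M^{G_v}\big)/M^G$, which is a free abelian group. The regulator pairing of $j_*M$ is
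\begin{equation}\label{pairing}
Y(M)\times E^0(M)\to\R,\qquad\big((m_v),\phi\big)\mapsto\sum_{v\in S}\log|\phi(m_v)|_v,
\end{equation}
where $\phi(m_v)\in K_v^\times$ and $|\cdot|_v$ is the normalized absolute value. When it is non-degenerate over $\R$, we let $R(M)$ be the absolute value of its determinant. All determinants are taken in \emph{integral bases}, that is, $\Z$-bases modulo torsion.

\begin{prop}\label{perm}
Let $M=\Z[G/H]$ and $K'=L^H$, and let $S'$ be the set of places of $K'$ above $S$. Then $E^0(M)=O_{K',S'}^\times$, $E^1(M)=\Pic(O_{K',S'})$ and $B(M)=0$. The pairing \eqref{pairing} is non-degenerate, and $R(M)$ is the $S'$-regulator of $K'$.
\end{prop}

\begin{proof}
We have $B(M)\subset H^1(H,\Z)=0$. Also $\Sel(M)\subset H^1(H,\OL)$, and this group embeds in $\Pic(O_{K',\Sigma})=0$ by Hochschild--Serre. The elements of $\Hom_G(M,\OL)$ are the maps $\phi_x:gH\mapsto gx$ with $x\in O_{K',\Sigma}^\times$.

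The $G_v$-orbits on $G/H$ correspond to the places $v'$ of $K'$ above $v$. For finite $v$, the orbit of $v'$ is a union of $I_v$-orbits whose size is the ramification index of $v'$ over $v$. So $\ord_v\circ\,\phi_x$ takes the value $\ord_{v'}(x)$ on the sum of each of them. As $M^{I_v}$ is the permutation module on the $I_v$-orbit sums, $\partial$ is the divisor map of $O_{K',\Sigma}^\times$ at the places above $\Sigma-S$. Its kernel is $O_{K',S'}^\times$, and its cokernel is $\Pic(O_{K',S'})$ since $\Pic(O_{K',\Sigma})=0$. Now \eqref{seq1} gives $E^0(M)$ and $E^1(M)$.

Finally, the $G_v$-orbit sums form a basis of $M^{G_v}$, and $\phi_x$ sends the one attached to $v'$ to $N_{K'_{v'}/K_v}(x)$. Thus $Y(M)=\Z^{S'}/\Z$, and \eqref{pairing} is the pairing $((n_{v'}),x)\mapsto\sum n_{v'}\log|x|_{v'}$ of Dirichlet's unit theorem.
\end{proof}

\begin{cor}\label{finite}
For every lattice $M$, the group $E^0(M)$ is finitely generated, $E^1(M)$ is finite, and \eqref{pairing} is non-degenerate over $\R$.
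\end{cor}

\begin{proof}
Both groups are finitely generated by \eqref{seq1}. We must show that $E^1(M)_\R=0$ and that the natural map $Y(M)_\R\to E^0(M)^*_\R$ is bijective. This holds for $\Z[G]$ by Proposition \ref{perm}. It follows for $M$ because the functors are additive and $M\otimes\Q$ is a direct summand of some $\Q[G]^r$.
\end{proof}

We have also seen that $H^1_{et}(U,j_*M)$ is finite, and $M^G$ clearly injects into $\bigoplus_{v\in S}M^{G_v}$. Together these facts say that $j_*M$ is strongly-$\Z$-constructible in the sense of \cite[Definition 3.1]{Tra16a}, which is the condition under which $\chi_U$ is defined.

\section{Euler Characteristics of Lattices}

\subsection{Construction}\label{sec_construction}

We recall the definition of $\chi_U(\mathcal F)$ for $\mathcal F=j_*M$ from \cite[Sections 2.1 and 4.1]{Tra16a}. Write $\fib$ for the mapping cone shifted by $[-1]$, and $R\hat\Gamma$ for Tate cohomology. Put
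\begin{align*}
R\Gamma_c&=\fib\Big(R\Gamma_{et}(U,\mathcal F)\to\bigoplus_{v\in S_\infty}R\hat\Gamma(K_v,M)\oplus\bigoplus_{v\in S-S_\infty}R\Gamma(K_v,M)\Big),\\
R\Gamma_W&=\tau_{\le1}R\Gamma_c\oplus\tau_{\ge2}R\Hom_\Z\big(R\Hom_U(\mathcal F,\Gm),\Z[-2]\big),\\
D&=\fib\Big(R\Gamma_W\to\bigoplus_{v\in S_\infty}R\Gamma(K_v,M)\Big).
\end{align*}
The last map is induced by restriction on the first summand of $R\Gamma_W$ and is zero on the second. By universal coefficients, $H^2_W$ is an extension of $E^0(M)^*$ by $E^1(M)^D$, while $H^3_W=(E^0(M)_{tor})^D$ and $H^n_W=0$ for $n>3$.

Let $V_\infty$ and $V_f$ be the sums of the spaces $M_\R^{G_v}$ over $S_\infty$ and over $S-S_\infty$, so that $Y(M)_\R=(V_\infty\oplus V_f)/M^G_\R$. Let $d:V_\infty\to H^1(D)_\R$ be the boundary map. Choose a lift $s:V_f\to H^1(D)_\R$ of the boundary map $V_f\to(H^1_c)_\R$ which agrees with $d$ on $M^G_\R$. Choose an isomorphism $\Theta_1:H^1(D)_\R\to Y(M)_\R$ such that $\Theta_1s$ is the natural map, and $\Theta_1d$ is the natural map modulo $V_f$. Let $\Theta$ be the composite
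\[ H^1(D)_\R\xrightarrow{\Theta_1}Y(M)_\R\xrightarrow{\eqref{pairing}}E^0(M)^*_\R\simeq H^2(D)_\R. \]

\begin{defn}\label{def_chi}
With $a=\prod_{v\in S_\infty}[\hat H^0(K_v,M)]$ and $b=\prod_{v\in S_\infty}[H^1(K_v,M)]$, set
\[ \chi_U(j_*M)=(a/b)^3\,|\det\Theta|\prod_{n=0}^5[H^n(D)_{tor}]^{(-1)^n}. \]
We abbreviate this number to $\chi(M)$.
\end{defn}

\begin{rmk}
In \cite{Tra16a}, a single symbol denotes the archimedean complexes in $R\Gamma_c$ and in $D$. We follow the long exact sequences (2.1.1) and (4.1.2) of that paper, from which $\Theta$ is built. They have Tate cohomology in the first case and ordinary cohomology in the second. The value found below agrees with \cite[Theorem 4.5]{Tra16a}.
\end{rmk}

\begin{prop}\label{formula}
For every lattice $M$,
\[ \chi(M)=\frac{[E^1(M)]\,R(M)}{[E^0(M)_{tor}]\,[B(M)]}. \]
\end{prop}

\begin{proof}
The map $H^n_W\to\bigoplus_{v\in S_\infty}H^n(K_v,M)$ is zero for $n\ge2$ by construction, and for $n=1$ by the definition of $R\Gamma_c$. So for $n\ge2$, the group $H^n(D)$ is an extension of $H^n_W$ by $\bigoplus_{v\in S_\infty}H^{n-1}(K_v,M)$. Hence $H^2(D)$ modulo torsion is $E^0(M)^*$. By periodicity, the orders of $H^n(D)_{tor}$ for $n=2,3,4,5$ are
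\[ b\,[E^1(M)],\qquad a\,[E^0(M)_{tor}],\qquad b,\qquad a. \]

In degrees $n\le1$, we may replace $R\Gamma_W$ by $R\Gamma_c$ in the definition of $D$. The two cones then combine into a single one, whose cohomology sequence is
\[ 0\to\bigoplus_{S_\infty}\hat H^{-1}(K_v,M)\to H^0(D)\to M^G\to\bigoplus_{S_\infty}\hat H^0(K_v,M)\oplus\bigoplus_{S}M^{G_v}\to H^1(D)\to B(M)\to0. \]
The map out of $M^G$ is injective. So $[H^0(D)]=b$, and $H^1(D)$ has a subgroup of index $[B(M)]$ which maps onto $Y(M)$ with kernel of order $a$. This gives an isomorphism $\theta:H^1(D)_\R\to Y(M)_\R$ with
\[ |\det\theta|=\frac{[H^1(D)_{tor}]}{a\,[B(M)]}. \]
To compare $\theta$ with $\Theta_1$, consider $\sigma=(-d,s):Y(M)_\R\to H^1(D)_\R$. The map $\Theta_1\sigma$ is $1$ on the image of $V_f$ and $-1$ on the quotient. The map $\theta\sigma$ is $\pm1$ on the image of $V_\infty$ and $\pm1$ on the quotient. Hence $|\det\Theta_1|=|\det\theta|$ and $|\det\Theta|=R(M)|\det\theta|$. On substituting into Definition \ref{def_chi}, the powers of $a$ and $b$ cancel.
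\end{proof}

\subsection{Invariance under Isogeny}

Let $f:M'\to M$ be the inclusion of a sublattice of finite index, and let $N=M/M'$. Let $\Phi$ be a functor from lattices to abelian groups such that $\Phi(f)$ has finite kernel and cokernel. Put
\[ q(\Phi)=\frac{[\cok\Phi(f)]}{[\ker\Phi(f)]}\ \text{ if $\Phi$ is covariant},\qquad
q(\Phi)=\frac{[\ker\Phi(f)]}{[\cok\Phi(f)]}\ \text{ if $\Phi$ is contravariant}. \]
This is defined for every additive functor with finitely generated values. If $\Phi$ has finite values, then $q(\Phi)=[\Phi(M)]/[\Phi(M')]=q(\Phi^D)$. By the snake lemma, the alternating product of the $q(\Phi)$ along a finite exact sequence of functors is $1$.

For each class module $(\Gamma,A)$ in \eqref{three} and each $n\ge1$, multiplication by $n$ on $A$ has finite kernel and cokernel. (For $C$ this follows from \eqref{def_C}.) If $N$ is a finite $\Gamma$-module, multiplication by $n$ therefore has finite kernel on $\Ext^i_\Gamma(N,A)$. Taking $n=[N]$ shows that these groups are finite, so we may define
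\[ c(\Gamma,A,N)=\frac{[\Hom_\Gamma(N,A)]\,[N^\Gamma]}{[\Ext^1_\Gamma(N,A)]}. \]

\begin{lemma}\label{key}
Let $(\Gamma,A)$ be one of the class modules \eqref{three}, and let $f:M'\to M$ be an inclusion of $\Gamma$-lattices with finite cokernel $N$. Then
\[ \frac{q(\Hom_\Gamma(-,A))\;q(H^0(\Gamma,-))}{q(H^1(\Gamma,-))}=c(\Gamma,A,N). \]
Moreover, $c(\Gb,\Z,N)=1$.
\end{lemma}

\begin{proof}
Let $f_1:H^1(\Gamma,M')\to H^1(\Gamma,M)$ be induced by $f$. By Theorem \ref{NT}, the kernel of $\Ext^1_\Gamma(M,A)\to\Ext^1_\Gamma(M',A)$ is $(\cok f_1)^D$. We therefore have exact sequences
\begin{gather*}
0\to\Hom_\Gamma(N,A)\to\Hom_\Gamma(M,A)\to\Hom_\Gamma(M',A)\to\Ext^1_\Gamma(N,A)\to(\cok f_1)^D\to0,\\
0\to (M')^\Gamma\to M^\Gamma\to N^\Gamma\to\ker f_1\to0.
\end{gather*}
They give
\[ q(\Hom_\Gamma(-,A))=\frac{[\Hom_\Gamma(N,A)]\,[\cok f_1]}{[\Ext^1_\Gamma(N,A)]},\qquad
q(H^0(\Gamma,-))=\frac{[N^\Gamma]}{[\ker f_1]}, \]
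which proves the first claim. For $A=\Z$ we have $\Hom_\Gamma(N,\Z)=0$ and $\Ext^1_\Gamma(N,\Z)=\Hom_\Gamma(N,\Q/\Z)=(N_\Gamma)^D$. If $\Gamma$ is cyclic, then $[N_\Gamma]=[N^\Gamma]$, which proves the second.
\end{proof}

\begin{thm}\label{isogeny}
If $M'\subset M$ is a sublattice of finite index, then $\chi(M')=\chi(M)$.
\end{thm}

\begin{proof}
The maps $Y(f)$ and $E^0(f)$ are adjoint for the pairings \eqref{pairing}. Hence $R(M)\,|\det Y(f)|=R(M')\,|\det E^0(f)|$, where
\[ |\det Y(f)|=q(Y),\qquad|\det E^0(f)|=\frac{[E^0(M)_{tor}]}{[E^0(M')_{tor}]\;q(E^0)}. \]
Proposition \ref{formula} now gives
\[ \frac{\chi(M)}{\chi(M')}=\frac{q(E^1)}{q(E^0)\,q(B)}\cdot\frac1{q(Y)},\qquad\text{where}\quad
\frac1{q(Y)}=\frac{q(H^0(G,-))}{\prod_{v\in S}q(H^0(G_v,-))}. \]
Apply $q$ to \eqref{seq1} and \eqref{seq2}. Eliminating $\Sel$ and $\Hom_G(-,\OL)$, we get
\[ \frac{q(E^1)}{q(E^0)\,q(B)}=\frac{q(\Hom_G(-,C))}{q(H^1(G,-))}
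\prod_{v\in\Sigma}\frac{q(Q_v)}{q(\Hom_{G_v}(-,L_w^\times))}
\prod_{v\in\Sigma-S}q\big(\Hom_{\Gb}((-)^{I_v},\Z)\big). \]
We multiply by $1/q(Y)$ and collect the factors using Lemma \ref{key}. The global factors give $c(G,C,N)$. The factors at $v\in S$ give $c(G_v,L_w^\times,N)^{-1}$. At $v\in\Sigma-S$ we have
\[ q(Q_v)=\frac{q(H^1(G_v,-))}{q(H^0(G_v,-))}\cdot\frac{q(H^0(\Gb,(-)^{I_v}))}{q(H^1(\Gb,(-)^{I_v}))}, \]
because the two functors $H^0$ are the same. So the factors at such a place give $c(G_v,L_w^\times,N)^{-1}$ times $c(\Gb,\Z,M^{I_v}/(M')^{I_v})$, and the latter is $1$. Altogether,
\[ \frac{\chi(M)}{\chi(M')}=\frac{c(G,C,N)}{\prod_{v\in\Sigma}c(G_v,L_w^\times,N)}. \]
Since $\Sigma$ was chosen independently of the lattices, the right-hand side depends only on the isomorphism class of the $G$-module $N$. By Lemma \ref{rigid}, it equals $1$.
\end{proof}

\section{Artin L-functions of Lattices}

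\subsection{The Special Value at Zero}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $L$ so that $G_K$ acts on $M$ through $G$. Suppose first that $M=\Z[G/H]$. In the notation of Proposition \ref{perm}, we have $L_S(M,s)=\zeta_{K',S'}(s)$. By the analytic class number formula \cite[I.2.2]{Tat84}, this function vanishes at $0$ to order $\rank_\Z O_{K',S'}^\times$, with leading coefficient
\[ -\frac{[\Pic(O_{K',S'})]\,R_{K',S'}}{[(O_{K',S'}^\times)_{tor}]}, \]
where $R_{K',S'}$ is the $S'$-regulator. This is $-\chi(M)$ by Propositions \ref{perm} and \ref{formula}.

In general, Theorem \ref{artin} gives an integer $n\ge1$ and direct sums $P_1$, $P_2$ of lattices $\Z[G/H]$ such that $M^n\oplus P_1$ embeds in $P_2$ with finite index. Then
\[ L_S(M,s)^nL_S(P_1,s)=L_S(P_2,s),\qquad n\rank_\Z E^0(M)+\rank_\Z E^0(P_1)=\rank_\Z E^0(P_2), \]
which gives the order of vanishing. By Proposition \ref{formula}, $\chi$ takes direct sums to products. So Theorem \ref{isogeny} yields
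\[ \chi(M)^n=\frac{\chi(P_2)}{\chi(P_1)}=\left|\frac{L_S^*(P_2,0)}{L_S^*(P_1,0)}\right|=|L_S^*(M,0)|^n. \]
The meromorphic function $L_S(M,s)$ is real for real $s>1$, so $L_S^*(M,0)$ is real. Hence $L_S^*(M,0)=\pm\chi(M)$.
\end{proof}

\subsection{Algebraic Tori}\label{sec_tori}

Let $T$ be a torus split by $L$, and let $M=\hat T$. Then $T(K)=\Hom_G(M,L^\times)$ and $H^1(K,T)=\Ext^1_G(M,L^\times)$, and similarly over $K_v$. The group $\Sha^1(T)$ consists of the classes in $H^1(K,T)$ that vanish at every place. For finite $v$, the maximal compact subgroup $T(O_v)$ of $T(K_v)$ is the kernel of
\[ \partial_v:T(K_v)\to\Lambda_v:=\Hom_{\Gb}(M^{I_v},\Z),\qquad\phi\mapsto\ord_v\circ\,\phi|_{M^{I_v}}. \]
The map $T(K)\to\bigoplus_{v\notin S}T(K_v)/T(O_v)$ has kernel $T(O_{K,S})$, and the order of its cokernel is the $S$-class number $h_{T,S}$. By \eqref{seq1}, $T(O_{K,S})=E^0(M)$. As in \cite{Tra16a}, the $S$-regulator is $R_{T,S}=R(M)$, and the number of roots of unity is $w_T=[E^0(M)_{tor}]$.

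\begin{proof}[Proof of Theorem \ref{main_tori}]
By Theorem \ref{main} and Proposition \ref{formula}, it suffices to compute $[E^1(M)]/[B(M)]$. Let $\Sel'\subset H^1(K,T)$ be the group of classes whose local image lies in $Q_v(M)^D$ at every place. The direct limit of \eqref{seq1} over $\Sigma$ gives an exact sequence
\[ T(K)\to\bigoplus_{v\notin S}\Lambda_v\to E^1(M)\to\Sel'\to0. \]
Hence $[E^1(M)]=h_{T,S}\,[\Sel']\prod_{v\notin S}[\cok\partial_v]$. Next, repeat the proof of \eqref{seq2} with the three terms of \eqref{def_C} replaced by $L^\times$, the id\`eles of $L$ and the id\`ele class group. The group $\Ext^1_G(M,-)$ of the id\`eles is $\bigoplus_vH^1(K_v,T)$, so we obtain
\[ 0\to\Sha^1(T)\to\Sel'\to\bigoplus_vQ_v(M)^D\to H^1(K,M)^D\to B(M)^D\to0. \]
It follows that
\[ \frac{[E^1(M)]}{[B(M)]}=h_{T,S}\frac{[\Sha^1(T)]}{[H^1(K,M)]}\prod_{v\in S}[H^1(K_v,M)]\prod_{v\notin S}[Q_v(M)]\,[\cok\partial_v]. \]

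For $v\notin S$, let $\hat\Z$ be the absolute Galois group of the residue field. We have the inflation--restriction sequence
\[ 0\to Q_v(M)\to H^0(\hat\Z,H^1(I_v,M))\to H^2(\hat\Z,M^{I_v})\xrightarrow{\inf}H^2(K_v,M). \]
Take $i=0$ in Theorem \ref{NT} and pass to the limit over finite extensions. This embeds $H^2(K_v,M)$ in $T(K_v)^D$. It also identifies $H^2(\hat\Z,M^{I_v})$ with $\Lambda_v^D$, since every $n\Lambda_v$ with $n\geq1$ contains a group of norms. By (b), inflation is then the transpose of $\partial_v$, so its kernel is $(\cok\partial_v)^D$. Thus $[Q_v(M)]\,[\cok\partial_v]=[H^0(\hat\Z,H^1(I_v,M))]$, as required.
\end{proof}

\section{Appendix: Lattices and Finite Modules}

Here $G$ is any finite group. We use two standard facts from representation theory.

\begin{thm}[{\cite[\S13.1, Theorem 30 and \S15.2, Theorem 32]{Ser77}}]\label{artin}
Let $M$ be a $G$-lattice.
\begin{enumerate}
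\item (Artin) There are an integer $n\ge1$ and finite direct sums $P_1$, $P_2$ of lattices $\Z[G/H]$, with $H$ cyclic, such that $(M^n\oplus P_1)\otimes\Q\simeq P_2\otimes\Q$.
\item (Brauer--Nesbitt) For each prime $p$, the composition factors of $M/pM$, counted with multiplicity, depend only on $M\otimes\Q$.
\end{enumerate}
\end{thm}

\begin{lemma}[cf.\ \cite{Swa63}]\label{rigid}
Let $\varphi$ and $e$ be functions with positive real values, defined on the isomorphism classes of $G$-lattices and of finite $G$-modules respectively. Suppose that $\varphi(M)/\varphi(M')=e(M/M')$ whenever $M'\subset M$ has finite index. Then $e=1$.
\end{lemma}

\begin{proof}
Given finite modules $N'\subset N$, write $N=M/M''$ and $N'=M'/M''$ with lattices $M''\subset M'\subset M$. The hypothesis gives $e(N)=e(N')e(N/N')$. So $e$ is multiplicative in exact sequences, and it suffices to treat modules killed by a prime.

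We first show that $e(\Ind_H^GN)=1$ if $H$ is cyclic and $N$ is a finite $H$-module. We may assume that $N$ is simple. It is then the quotient of $\Z[x]$ by a maximal ideal containing $x^{[H]}-1$, and hence containing a cyclotomic polynomial. Thus $N=\Z[\zeta]/\mathfrak p$, where $\mathfrak p$ is a prime ideal and a generator of $H$ acts by the root of unity $\zeta$. Choose $h\ge1$ with $\mathfrak p^h$ principal. The lattices $\Ind_H^G\mathfrak p^h\subset\Ind_H^G\Z[\zeta]$ are isomorphic, and their quotient has a filtration with $h$ factors isomorphic to $\Ind_H^GN$. Hence $e(\Ind_H^GN)^h=1$, which proves the claim.

Now let $N$ be a finite $G$-module killed by a prime $p$, and apply Theorem \ref{artin} to the lattice $\Z$. The modules $\mathbb F_p^{\,n}\oplus P_1/pP_1$ and $P_2/pP_2$ have the same composition factors. Tensoring with $N$ over $\mathbb F_p$ is exact, so
\[ e(N)^n\,e(P_1\otimes N)=e(P_2\otimes N). \]
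Since $\Z[G/H]\otimes N\simeq\Ind_H^GN$, the previous paragraph gives $e(P_i\otimes N)=1$. Therefore $e(N)=1$.
\end{proof}

\end{document}
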